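\documentclass[aps,prl,preprint,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Family Unification, Vectorlike Exotics and Magnetic Monopoles in $SU(a)\times SU(b)\times SU(c)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the bifundamental fermions of $SU(a)\times SU(b)\times SU(c)$ reduce to standard families with no chiral exotics. For color embedded with index one, we give all solutions in closed form, for every $a,b,c$, every number of families, and every embedding of the electroweak group. If $\gcd(a,b,c)=1$ and color lies in $SU(a)$, three families occur exactly when $a\geq4$ and $\gcd(b,c)=3$, and the monopole charge is always an even number of Dirac units. This proves the existence of the infinite series conjectured by Sheridan and Kephart and completes their list. If color may have higher index, every sufficiently large group of this form has a three family model. We also decide, allowing arbitrary fermion representations, which $SU(4)\times SU(3)\times SU(3)$ charge assignments of Kephart, Lee and Shafi can be freed of chiral exotics.
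\end{abstract}

\maketitle

\section{Introduction}

Anomaly cancellation in a product gauge group can tie the number of families to the sizes of the factors. For $G=SU(a)\times SU(b)\times SU(c)$ the basic anomaly free set of bifundamentals is
\begin{equation}\label{R}
R=\frac{1}{d}\left[c\,(a,\bar b,1)\oplus a\,(1,b,\bar c)\oplus b\,(\bar a,1,c)\right],\qquad d=\gcd(a,b,c).
\end{equation}
This set holds one family in the Pati-Salam (PS) model \cite{PS} and in the trinification (TR) model \cite{TR}. Kephart and Shafi \cite{KS} observed that it holds three for $SU(4)\times SU(3)\times SU(3)$, the 334-model, along with fractionally charged color singlets.

Kephart, Lee and Shafi \cite{KLS} then listed the hypercharge assignments of the 334-model. Besides PS and TR they found models I--V and a one parameter model X. These six contain chiral exotics, and it was left open whether further fermions could make the exotics vectorlike.

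The most extensive later study is the computer survey of Sheridan and Kephart \cite{SK}. It covers $\dim G\leq78$, regular embeddings, and assignments in which the three copies of each standard model (SM) multiplet come from a single term of the decomposition. They found nine models with only vectorlike exotics. They conjectured five infinite series with $(a,b,c)=(N,3,3)$, which they checked through $N=11$, and two with $(N,6,3)$. For simple groups, the corresponding problem was scanned by Fonseca \cite{Fonseca} and was recently solved for $SU(N)$ tensors with up to two indices by Agrawal, Nee and Reig \cite{ANR}. Semisimple extensions that add no fermions beyond right-handed neutrinos are classified in \cite{AGT}.

Here we replace the search by an equation. The chiral part of (\ref{R}) is a $3\times3$ determinant of characters, while the chiral part of a family is a product of two factors. Equating them gives a complete classification for color of index one, with no bound on the group and no other assumption on the embedding (Results 1 and 2). We then examine color embeddings of higher index (Results 3 and 4) and answer the open question of \cite{KLS} (Result 5). Monopole charges are obtained in the Discussion.

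\section{Review of the $SU(a)\times SU(b)\times SU(c)$ Models}

An embedding of the SM algebra in $G$ is fixed, up to conjugacy, by the decompositions $A$, $B$, $C$ of the three fundamentals. These are SM representations of dimensions $a,b,c\geq2$, on each of which $Y$ is traceless. We take $Q=T_3+Y$ and allow any real hypercharges.

We identify representations with their characters. Let $T$ and $W$ be the characters of the color triplet and the weak doublet, and let $t^y=e^{iy\theta}$ be that of $(1,1)_y$. The character ring is the polynomial ring in the independent variables $T,\bar T,W$, with coefficients that are finite integer combinations of the $t^y$. It has no zero divisors. Conjugation exchanges $T$ with $\bar T$ and $t^y$ with $t^{-y}$. Define
\begin{equation}
P=Tt^{1/6}+t^{-1/2},\qquad W'=t^{1/2}+t^{-1/2},\qquad \Delta=W-W',
\end{equation}
and write $\chi(X)=X-\bar X$. This is the character form of the chirality vector of \cite{Fonseca} and of the odd traces used in \cite{ANR}. The PS decomposition of a family $F$ reads $F+1=PW+\bar PW'$, so
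\begin{equation}\label{chiF}
\chi(F)=(P-\bar P)\,\Delta .
\end{equation}
For the fermions (\ref{R}) we have $dR=cA\bar B+aB\bar C+bC\bar A$, and therefore
\begin{equation}\label{det}
d\,\chi(R)=\det\begin{pmatrix}a&b&c\\A&B&C\\ \bar A&\bar B&\bar C\end{pmatrix}=U\bar V-\bar UV,
\qquad U=A-\frac{a}{c}\,C,\quad V=cB-bC .
\end{equation}
The character $R$ is unchanged by cyclic permutations of the factors, by the reflection $(A,B,C)\to(\bar A,\bar C,\bar B)$, and by multiplying $A,B,C$ by a common $t^y$.

We call an embedding an {\it $n$ family model}, $n\geq1$, if
\begin{equation}\label{goal}
\chi(R)=n\,\chi(F),
\end{equation}
that is, if $R$ is $nF$ plus a self-conjugate remainder.

The whole remainder admits SM invariant masses if, in addition, each pseudoreal irreducible representation occurs in it an even number of times. This is automatic when $A,B,C$ contain only components of the types $(3,1)$, $(1,2)$ and $(1,1)$. In that case the only possible pseudoreal component of $R$ is $(1,2)_0$. If $A,B,C$ contain $w_A,w_B,w_C$ doublets, the number of doublets in $R$ is congruent mod 2 to $2(bc\,w_A+ca\,w_B+ab\,w_C)/d$, which is even. Families and conjugate pairs contain even numbers of doublets, so $(1,2)_0$ occurs an even number of times. Whenever we show below that a group has an $n$ family model, we exhibit one of this type.

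\section{Classification of inequivalent $abc$-models}

We say that color is {\it minimal} if it has index one, so that $A+B+C$ contains a single triplet or antitriplet and no other colored state. This includes all the embeddings examined in \cite{KLS,SK}. By a cyclic permutation and a reflection we may assume that it is a triplet and lies in $A$. Weak isospin may be embedded in any way, including diagonally or through higher isospins.

Set $g=\gcd(b,c)$, $b=gb_1$, $c=gc_1$ and $k=nd/g$. When $k$ is an integer, define integers $\beta,\gamma,m$ by
\begin{equation}\label{bezout}
c_1\beta-b_1\gamma=k,\qquad 0\leq\gamma<c_1,\qquad m=\lceil\beta/b_1\rceil .
\end{equation}
They are unique, and $\beta,m\geq1$.

\begin{result}
An $n$ family model with minimal color in $SU(a)$ exists if and only if $k$ is an integer and
\begin{equation}\label{exist}
a\geq4,\quad g\geq2m,\qquad\text{or}\qquad a=3,\quad 3\mid g,\quad g\geq3m .
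\end{equation}
The models are exactly
\begin{align}
A&=t^q\left[Tt^{1/6}+A_0\right],\nonumber\\
B&=t^q\left[\beta W+(mb_1-\beta)W'+b_1Z\right],\label{sol}\\
C&=t^q\left[\gamma W+(mc_1-\gamma)W'+c_1Z\right],\nonumber
\end{align}
where $q=-\Tr_ZY/g$, and $Z$ and $A_0$ are any colorless representations of dimensions $g-2m$ and $a-3$ satisfying
\begin{equation}\label{A0}
\chi(A_0)=\chi(t^{-1/2})+\frac{a}{g}\,\chi(Z).
\end{equation}
\end{result}

To prove this, call the hypercharge of the triplet $q+1/6$. Put $A'=t^{-q}A=Tt^{1/6}+A_0$, $B'=t^{-q}B$ and $C'=t^{-q}C$, and evaluate (\ref{det}) with the primed characters. Both $V$ and $U-Tt^{1/6}$ are colorless. The coefficient of $T$ in (\ref{goal}) then gives $\bar V=nd\,\Delta$, or
\begin{equation}\label{c1}
c_1B'-b_1C'=k\,(W-t^{1/2}-t^{-1/2}).
\end{equation}
Thus $k$ is an integer. Given (\ref{c1}) we have $\chi(R)=n\chi(U)\Delta$. Since $\Delta$ can be cancelled, (\ref{goal}) is equivalent to (\ref{c1}) together with
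\begin{equation}\label{c2}
\chi(A')-\frac{a}{c}\,\chi(C')=\chi(P).
\end{equation}

We solve (\ref{c1}) one irreducible representation at a time. Let $(u,v)$ be its multiplicities in $B'$ and $C'$. Then $c_1u-b_1v$ equals $k$ for $W$, $-k$ for $t^{\pm1/2}$, and zero otherwise. Particular solutions in the three cases are
\[
(\beta,\gamma),\qquad (mb_1-\beta,\;mc_1-\gamma),\qquad (0,0).
\]
They are nonnegative, and all other integer solutions differ from them by multiples of $(b_1,c_1)$. Because $\gamma<c_1$ and $mb_1-\beta<b_1$, a negative multiple would give a negative multiplicity. The multiples are therefore the multiplicities of a true representation $Z$. This gives $B$ and $C$ in (\ref{sol}), and their dimensions give $\dim Z=g-2m$.

Now $\chi(C')=c_1\chi(Z)$, so (\ref{c2}) becomes (\ref{A0}). The trace of $Y$ on a representation $X$ depends only on $\chi(X)$. Hence the traces on $A',B',C'$ are $a,b,c$ times $\Tr_ZY/g$, and $A,B,C$ are all traceless precisely for the stated $q$.

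It remains to see when $Z$ and $A_0$ exist. We always need $g\geq2m$. For $a\geq4$ this suffices, since we can take $Z$ trivial and $A_0=t^{-1/2}+(a-4)$. For $a=3$ we have $A_0=0$, and (\ref{A0}) reads $\chi(Z)=(g/3)\chi(t^{1/2})$. This requires $3\mid g$ and $g/3\leq g-2m$, and it is then solved by $Z=(g/3)t^{1/2}+(2g/3-2m)$. Result 1 follows. The PS and TR models are the cases $n=1$ with $(a,b,c)=(4,2,2)$ and $(3,3,3)$.

\subsection{Three family models}

Since $d$ divides $g$, the choice $n=3$ leaves two possibilities: $g=3d$ with $k=1$, and $g=d$ with $k=3$. By (\ref{bezout}), $m=1$ exactly when $b_1(c_1-\gamma)\geq k$. The left side is positive and congruent to $k$ mod $c_1$, so the inequality can fail only for $k=3$ and $b_1c_1\leq2$. Evaluating these exceptions gives $m=3$ for $b=c$, and $m=2$ for $b=2c$ or $c=2b$. In every other case $m=1$.

The most rigid situation is $d=1$, which includes the 334-model and all the models of \cite{SK}.

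\begin{result}
Let $\gcd(a,b,c)=1$. A three family model with minimal color in $SU(a)$ exists if and only if $a\geq4$ and $\gcd(b,c)=3$. The models are exactly
\begin{equation}\label{coprime}
A=P+S,\quad B=\beta W+(b_1-\beta)W'+b_1,\quad C=\gamma W+(c_1-\gamma)W'+c_1,
\end{equation}
where $\beta,\gamma$ solve (\ref{bezout}) with $k=1$, and $S$ is any colorless self-conjugate representation of dimension $a-4$.
\end{result}

Indeed, $g$ divides 3 and $g\geq2m\geq2$, so $g=3$ and $k=m=1$. As $d=1$, $a$ is not divisible by 3. The representation $Z=t^y$ is one dimensional, and by (\ref{A0}) the expression $(a/3)(t^y-t^{-y})$ has integer coefficients. Hence $y=0$ and $q=0$. Equation (\ref{A0}) now says that $A_0$ is $t^{-1/2}$ plus a self-conjugate representation, which completes the proof.

The fermions of these models are
\begin{equation}\label{spectrum}
R=3(F+1)+(P+\bar P)(cB-3W)+S\,(cB+bC)+aBC .
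\end{equation}
For example, take $(a,b,c)=(N,3,3)$ and $S=t^x+t^{-x}+(N-6)$, with $x=0$ if $N<6$. Beyond three families and three right-handed neutrinos we find
\begin{align}
&3(3,1)_{\frac16}+3(\bar3,1)_{-\frac16}+N(1,2)_{\pm\frac12}+(4N-18)(1,2)_0\nonumber\\
&+(4N-15)(1,1)_{\pm\frac12}+(7N-36)(1,1)_0\nonumber\\
&+3(1,2)_{\pm x}+3(1,1)_{\pm(x+\frac12)}+3(1,1)_{\pm(x-\frac12)}+6(1,1)_{\pm x}.
\end{align}
The five $(N,3,3)$ series conjectured in \cite{SK} are the values $x=0,\frac12,1,\frac32,\frac1{10}$ \cite{note1}. The charged states of their two $(N,6,3)$ series follow from (\ref{spectrum}) with $x=0$ and $\frac1{10}$. All seven series therefore exist for every $N$ in the conjectured range. They are points of continuous families, since $S$ can carry up to $\lfloor(a-4)/2\rfloor$ free charges.

Table I lists the solutions of (\ref{exist}) with $n=3$ and $a^2+b^2+c^2-3\leq78$. Only its first two rows meet the assumptions of the survey \cite{SK}.

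\begin{center}
\begin{tabular}{|l|l|c|l|l|}
\hline
$(b,c)$ & $a$ & $d$ & $B$ & $C$\\ \hline\hline
$(3,3)$ & $4,5,7$ & 1 & $W+1$ & $W'+1$\\ \hline
$(6,3)$ & $4,5$ & 1 & $W+W'+2$ & $W'+1$\\ \hline
$(3,6)$ & $4,5$ & 1 & $W+1$ & $W+W'+2$\\ \hline
$(2,6)$ & $4,6$ & 2 & $W$ & $3W'$\\ \hline
$(6,2)$ & $4,6$ & 2 & $3W$ & $W'$\\ \hline
$(4,6)$ & $4$ & 2 & $W+W'$ & $3W'$\\ \hline
$(6,4)$ & $4$ & 2 & $3W$ & $W+W'$\\ \hline
\end{tabular}

\bigskip
Table I: All three family models with minimal color and $\dim G\leq78$. In each row $A=P+S$, with $S$ colorless and self-conjugate.
\end{center}

The $SU(4)\times SU(2)\times SU(6)$ model is especially economical. Its fermions
\begin{equation}
3(4,2,1)\oplus2(1,2,\bar6)\oplus(\bar4,1,6)\;\rightarrow\;3(F+1)+6(1,2)_{\frac12}+6(1,2)_{-\frac12}
\end{equation}
number 72, against 108 in the 334-model. Three $SU(2)_R$ doublets share one sextet, as in the $Sp(6)$ flavor models of \cite{DT}.

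\section{Color embeddings of higher index}

We now drop the assumption of minimal color. This changes little when two factors are $SU(3)$, but it changes the answer completely for large groups.

\subsection{The $a33$-models}

\begin{result}
Let $b=c=3$, with $a$ not divisible by 3, and allow any embedding of the SM. Up to reflection, the three family models are exactly $A=P+S$, $B=W+1$, $C=W'+1$, with $S$ self-conjugate and possibly colored. In particular, PS is the only three family embedding of the 334-model with fermions (\ref{R}).
\end{result}

These embeddings satisfy (\ref{goal}) by substitution. For the converse, reduce (\ref{goal}) mod 3 to get
\begin{equation}\label{mod3}
B\bar C\equiv\bar BC\pmod 3 .
\end{equation}

Suppose first that $B$ or $C$ is trivial. By reflection we may take $C=3$, so that
\[
(P-\bar P)\Delta=(A-a)(\bar B-3)-(\bar A-a)(B-3).
\]
If $B$ is $T$ or $\bar T$, the right side vanishes at $T=\bar T=3$ and the left side does not. Otherwise $B$ is colorless, and the coefficient of $T$ expresses $\Delta$ as a combination of $B-3$ and $\bar B-3$ with coefficients in the character ring. Expand this relation at $\exp(i\theta Y+i\phi T_3)$ to second order in $\theta$ and $\phi$. Both $B-3$ and $\bar B-3$ begin with the semidefinite form $-\frac12\Tr_B(\theta Y+\phi T_3)^2$. But $\Delta$ begins with the indefinite form $(\theta^2-\phi^2)/4$, which is not a multiple of it. So neither $B$ nor $C$ is trivial.

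The three weights of $B$ sum to zero and are not all equal, so each survives reduction mod 3. The same holds for $C$. Order the weights lexicographically. The highest terms of (\ref{mod3}) give $\max B-\min C=\max C-\min B$, so $B$ and $C$ have the same middle weight $\mu$. Write $B=e^\mu+e^{-\mu/2}u$ and $C=e^\mu+e^{-\mu/2}v$, where $u$ and $v$ each have the form $e^\lambda+e^{-\lambda}$. Then
\[
B\bar C-\bar BC=(e^{3\mu/2}-e^{-3\mu/2})(v-u).
\]
The group ring of an ordered group over $\mathbb Z_3$ has no zero divisors, so $u=v$ or $\mu=0$. The first choice gives $B=C$ and $\chi(R)=0$. Hence $\mu=0$, and $B$ and $C$ are self-conjugate and therefore colorless.

Equation (\ref{goal}) is now $(A-\bar A)(B-C)=(P-\bar P)\Delta$. Its $T$ coefficient shows that $B-C$ divides $\Delta$, which is monic and linear in $W$. The units of the ring are $\pm t^y$, and $B-C$ is not a unit because it vanishes at the identity. Being self-conjugate, it must equal $\pm\Delta$. After a reflection if necessary, $B=W+1$, $C=W'+1$ and $\chi(A)=\chi(P)$, as claimed.

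\subsection{Large groups}

Adding one column of the determinant (\ref{det}) to another changes neither its value nor $d$. This operation turns any $n$ family model into an $n$ family model for a larger group. From the 334-model we get, for instance, the three family model $(A,B,C)=(P,\,P+W+1,\,W'+1)$ of $SU(4)\times SU(7)\times SU(3)$. That group has no model with minimal color. The same freedom leads to a much more general statement.

\begin{result}
If $\min(a,b,c)\geq\max(4\times10^6,\,200n)$, then the fermions (\ref{R}) give an $n$ family model for some embedding.
\end{result}

We have made no attempt to optimize the constants. The construction uses the same elementary blocks as the $SU(8m+4)$ models of \cite{ANR}. Let $\mathbf N=(a,b,c)$. Suppose that $\mathbf p,\mathbf w\in\mathbb Z^3$ obey, entry by entry,
\begin{equation}\label{box}
0\leq\mathbf w\leq3\mathbf p,\qquad 10\,\mathbf p\leq\mathbf N .
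\end{equation}
Then
\[
(A,B,C)=\mathbf p\,P+\mathbf w\,W+(3\mathbf p-\mathbf w)W'+(\mathbf N-10\,\mathbf p)
\]
are traceless representations of the right dimensions. Subtracting the third row of (\ref{det}) from the second gives
\[
\chi(R)=\det(\mathbf N/d,\mathbf p,\mathbf w)\,\chi(F).
\]
We must therefore solve (\ref{box}) with this determinant equal to $n$.

Take $c$ to be the smallest entry of $\mathbf N$. For a vector $\mathbf v$ define $\varphi(\mathbf v)=v_3/c$ and $\sigma(\mathbf v)=\max_i|v_i/N_i-\varphi(\mathbf v)|$. The seminorm $\sigma$ vanishes on $\mathbf N$, so it is defined on the rank two lattice $L=\mathbb Z^3/\mathbb Z(\mathbf N/d)$. The unit vectors generate $L$ and have $\sigma\leq1/c$.

By Dirichlet's theorem on simultaneous approximation, there is an integer vector $\mathbf v$ with $1\leq v_3\leq300^2$ and $|v_i-v_3N_i/c|\leq1/300$ for $i=1,2$. It satisfies
\[
0<\varphi(\mathbf v)\leq0.0225,\qquad \sigma(\mathbf v)\leq\frac1{300c}\leq\frac{\varphi(\mathbf v)}{300}.
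\]
Let $\mathbf e_2$ be a primitive element of $L$ of which $\mathbf v$ is a multiple. If $\mathbf v$ is zero in $L$, take $\mathbf e_2$ primitive along a unit vector. In both cases $\sigma(\mathbf e_2)\leq1/c$.

Complete $\mathbf e_2$ to a basis of $L$ with $\det(\mathbf N/d,\mathbf e_1,\mathbf e_2)=1$. Some unit vector equals $i_1\mathbf e_1+i_2\mathbf e_2$ in $L$ with $i_1\neq0$. Shifting $\mathbf e_1$ by a multiple of $\mathbf e_2$ makes $|i_2|<|i_1|$, and then $\sigma(\mathbf e_1)\leq2/c$.

Shift $\mathbf e_1$ by a multiple of $\mathbf N$ so that $-1<\varphi\leq0$. Then add $\mathbf v$ repeatedly until $\varphi\geq1/15$ for the first time, and call the result $\mathbf p$. We have
\[
\frac1{15}\leq\varphi(\mathbf p)<0.09,\qquad \sigma(\mathbf p)\leq\frac2c+\frac{1.09}{300}<0.0037 .
\]
Hence $10\,\mathbf p\leq\mathbf N$, and $\det(\mathbf N/d,\mathbf p,\mathbf e_2)=1$.

Similarly, shift $n\mathbf e_2$ by a multiple of $\mathbf N$ so that $-1<\varphi\leq0$, and add $\mathbf p$ until $\varphi\geq\varphi(\mathbf p)$ for the first time. This takes at most 16 steps and gives a vector $\mathbf w$ with $\varphi(\mathbf w)<2\varphi(\mathbf p)$. Both $\mathbf w$ and $3\mathbf p-\mathbf w$ have $\varphi\geq1/15$ and
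\[
\sigma\leq n/c+16\,\sigma(\mathbf p)<0.005+0.0592<1/15,
\]
so their entries are positive. Finally $\det(\mathbf N/d,\mathbf p,\mathbf w)=n$, which proves Result 4.

\section{Completions of the 334-models}

We return to $SU(4)\times SU(3)\times SU(3)$ and allow fermions in arbitrary representations. As in \cite{KLS}, color and isospin have index one and lie in different factors, and the bifundamentals contain $(3,2)_{1/6}$, $(\bar3,1)_{-2/3}$ and $(\bar3,1)_{1/3}$. With the triplet $Tt^{q+1/6}$ in $A$, these quarks require $B$ to contain $t^qW$ and $C$ to contain $t^qW'$. Tracelessness then leaves one real parameter for each position of the $SU(4)$:
\begin{enumerate}
\item[(i)] $A=Tt^{q+1/6}+t^{-3q-1/2}$, \ $B=t^qW+t^{-2q}$, \ $C=t^qW'+t^{-2q}$.
\item[(ii)] $A=T$, \ $B=t^{-1/6}W+t^{1/3}$, \ $C=t^{-1/6}W'+t^x+t^{1/3-x}$.
\item[(iii)] $A=T$, \ $B=t^{-1/6}W+t^x+t^{1/3-x}$, \ $C=t^{-1/6}W'+t^{1/3}$.
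\end{enumerate}
The models PS, TR, I, II, III and IV of \cite{KLS} are class (i) with $q=0,-\frac16,-\frac32,-\frac12,\frac14$ and $\frac12$. Model X is class (ii), and model V is class (iii) with $x=-1$. In classes (ii) and (iii), the equivalent values $x=0$ and $\frac13$ give TR.

A {\it completion} of an embedding is an anomaly free representation of $G$ whose chiral part under the SM is $3\chi(F)$.

\begin{result}
A completion exists in class (i) if and only if $q\in\{0,\pm\frac16,\pm\frac12\}$, and in classes (ii) and (iii) if and only if $x\in\{0,\frac13\}$. Thus models II and IV can be completed, as can the further model $q=\frac16$. No choice of fermions completes models I, III or V, or model X away from its TR point.
\end{result}

The negative statements do not use anomaly cancellation. They use the standard fact that any integer combination of characters of $G$ is a polynomial, with integer coefficients, in the exterior powers of the three fundamentals.

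\subsection{Class (i)}

Here $B-C=t^q\Delta$, so $\chi(A\bar B+C\bar A)=\chi(t^{-q}A)\Delta$. Comparing with (\ref{chiF}),
\begin{equation}\label{deficit}
\chi(F)=\chi(A\bar B+C\bar A)+f\Delta,\qquad f=\chi\big(t^{-1/2}+t^{4q+1/2}\big).
\end{equation}

\subsubsection{Fermion content}

Let $M$ be an integer combination of representations of the third factor $SU(3)_R$, with $\dim M=4$, and consider
\begin{equation}\label{R1}
R_1=A\bar B+C\bar A+(B-C)M .
\end{equation}
A representation with a negative coefficient is to be replaced by its conjugate, which changes neither $\chi$ nor the anomalies.

The first two terms have anomalies $(0,-4,4)$ under the three factors. If $M$ has anomaly $\kappa$, then $BM$ contributes $(0,4,3\kappa)$ and $-CM$ contributes $(0,0,-4-3\kappa)$. So $R_1$ is anomaly free. By (\ref{deficit}), $3R_1$ is a completion whenever $\chi(t^qM)=f$. Table II gives such an $M$ for each of the five values of $q$. The number of doublets is even because the $SU(3)_L$ anomaly vanishes, so all the exotics admit masses.

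\begin{center}
\begin{tabular}{|r|l|l|l|}
\hline
$q$ & type & $M$ & $t^qM$\\ \hline\hline
$0$ & PS & $\bar C+1$ & $W'+2$\\ \hline
$-1/6$ & TR & $\bar C+1$ & $W'+t^{-1/2}+t^{-1/6}$\\ \hline
$-1/2$ & II & $\bar C+1$ & $W'+t^{-1/2}+t^{-3/2}$\\ \hline
$1/2$ & IV & $\mathrm{Sym}^2\bar C-2$ & $t^{3/2}+t^{-3/2}+t^{-1/2}+t^{5/2}$\\ \hline
$1/6$ & new & $3C-\bar C-\mathrm{Sym}^2\bar C+4$ & $4(t^{1/6}+t^{-1/6})-W'-t^{1/2}-t^{-7/6}$\\ \hline
\end{tabular}

\bigskip
Table II: The class (i) models that have completions.
\end{center}

Model II needs only the fermions that \cite{KLS} used for TR \cite{note2}. Dropping real representations of $G$,
\begin{align}
&(4,\bar3,1)\oplus(\bar4,1,3)\oplus(1,3,\bar3)\oplus(1,3,1)\oplus(1,1,\bar3)\nonumber\\
&\quad\rightarrow F+(3,1)_{-\frac43}+(\bar3,1)_{\frac43}+(1,2)_{\pm\frac32}+(1,2)_{\pm\frac12}\nonumber\\
&\qquad+(1,1)_{\pm2}+2(1,1)_{\pm1}+4(1,1)_0 .
\end{align}

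\subsubsection{Exclusion of the other values}

If a completion exists, (\ref{deficit}) shows that $3f\Delta=\Phi(A,\Lambda^2A,\bar A,B,\bar B,C,\bar C)$ for some polynomial $\Phi$. Differentiate with respect to $W$ and set $W=W'$, where $B=C$ and $\bar B=\bar C$. This gives
\[
3f=t^q\Phi_1+t^{-q}\Phi_2,
\]
with $\Phi_1,\Phi_2$ polynomials in $A,\Lambda^2A,\bar A,C,\bar C$.

Let $z=(z_1,z_2,z_3)=(t^{q+1/2},t^{q-1/2},t^{-2q})$ be the eigenvalues in $C$. The eigenvalues in $A$ are $z_3/z_1$ and three further phases, which can be chosen freely, subject to unit determinant, by varying the color transformation. Dividing by $t^q$ we obtain
\begin{equation}\label{h}
3h(z)=\Phi_1(u,z)+z_3\Phi_2(u,z),\qquad h(z)=\frac1{z_1}-\frac1{z_2}+\frac{z_1}{z_3}-\frac{z_3^2}{z_1},
\end{equation}
for every $u\in SU(4)$ that has $z_3/z_1$ as an eigenvalue. The $\Phi_i$ are symmetric in the entries of $z$. By continuity, (\ref{h}) holds on the closure $K$ of the one parameter group traced out by $z$.

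Let $\Gamma$ be the closed subgroup of those $z\in K$ whose cyclic permutations also lie in $K$. For $z\in\Gamma$ take $u=\mathrm{diag}(z_3/z_1,\,z_1/z_2,\,z_2/z_3,\,1)$. Then (\ref{h}) holds for all three cyclic permutations of $z$, with the same values of $\Phi_1$ and $\Phi_2$. Multiply by $z_1-z_2$ and sum cyclically. Both $\Phi$ terms cancel, so the cyclic sum of
\[
(z_1-z_2)h(z)=2-\Big(\frac{z_1}{z_2}+\frac{z_2}{z_1}\Big)-\Big(z_3^2+\frac1{z_3^2}\Big)+\Big(\frac{z_1^2}{z_3}+\frac{z_3}{z_1^2}\Big)
\]
vanishes on $\Gamma$. Here we have used $z_1z_2z_3=1$.

Since $\Gamma$ is cyclically invariant, the average of this expression over $\Gamma$ is zero. Each monomial averages to 1 if it is trivial on $\Gamma$ and to 0 otherwise. Hence $z_1/z_2$ or $z_3^2$ is trivial on $\Gamma$. Using cyclic invariance again, either $\Gamma$ lies in the center of $SU(3)$, or all its elements square to the identity. In both cases no element has order greater than 3.

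If $q$ is irrational, $K$ and $\Gamma$ are the whole maximal torus, which is impossible. If $q$ is rational, then $K=\{(s^{r_1},s^{r_2},s^{r_3}):|s|=1\}$, where the $r_i$ are coprime integers proportional to $(q+\frac12,\,q-\frac12,\,-2q)$. Put
\[
\nu=r_1^2+r_1r_2+r_2^2=\tfrac12(r_1^2+r_2^2+r_3^2).
\]
Then $r_1$ is invertible mod $\nu$, and $\lambda=r_2/r_1$ satisfies $1+\lambda+\lambda^2\equiv0$. So $(r_1,r_2,r_3)\equiv r_1(1,\lambda,\lambda^2)$ mod $\nu$, and on $\nu$th roots of unity the map $s\to s^\lambda$ permutes the entries of $z$ cyclically. Thus $\Gamma$ has an element of order $\nu$, and $\nu\leq3$.

Up to sign and ordering, this forces $(r_1,r_2,r_3)=(1,-1,0)$ or $(1,1,-2)$. A vanishing entry means $q=0$ or $\pm\frac12$. Two equal entries mean $q=\pm\frac16$.

\subsection{Class (ii)}

For $x=0$, three copies of $A\bar B+B\bar C+C\bar A+A+\bar B$ form the completion found in \cite{KLS}.

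For general $x$, put $s=t^{1/3}$ and choose $\theta$ so that $t^{x+1/3}=1$. Take the color transformation to be trivial, and let the isospin transformation have eigenvalues $t^{\pm1/6}$. The eigenvalues in $A$, $B$ and $C$ are then
\[
(1,1,1),\qquad(1,s^{-1},s),\qquad(s,s^{-2},s^{-1},s^2).
\]
This element is conjugate to its inverse in $G$, so $\chi$ of every representation of $G$ vanishes on it. On the other hand, (\ref{chiF}) takes the value $s^{-2}(s-1)^4(s-s^{-1})$. A completion therefore requires $s^2=1$.

This excludes $x=-\frac13$, where $\theta$ is arbitrary. Otherwise we may take $s=\exp[2\pi i/(3x+1)]$, and so $3x+1=2/j$ for an integer $j$. The embedding is symmetric under $x\to\frac13-x$, so also $2-3x=2/j'$ for an integer $j'$. Adding gives $1/j+1/j'=3/2$. Hence $\{j,j'\}=\{1,2\}$, and $x=0$ or $\frac13$.

\subsection{Class (iii)}

For $x=0$, three copies of $A\bar B+B\bar C+C\bar A+\bar A+C$ form a completion, again as in \cite{KLS}.

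For general $x$, let $\mathcal S$ be the ring generated over $\mathbb Z$ by $B,\Lambda^2B,\bar B,C,\bar C$. Characters of $G$ restrict to polynomials in $T$ and $\bar T$ with coefficients in $\mathcal S$. If a completion exists, the coefficient of $\bar T$ in $3\chi(F)$ shows that $3t^{-1/6}\Delta\in\mathcal S$. Subtracting this from $3(B-C)$ gives
\begin{equation}\label{psi}
3\psi\in\mathcal S,\qquad \psi=t^x+t^{1/3-x}-t^{1/3}.
\end{equation}

Let $\eta=e^{6\pi ix}$. Compare the element with $\theta=6\pi$ and isospin matrix $-1$ to the element with $\theta=0$ and isospin matrix $\mathrm{diag}(\eta,\eta^{-1})$. Both have eigenvalues $(1,1,\eta,\eta^{-1})$ in $B$ and act trivially in $C$. So $\psi$ agrees on them, which gives $\eta+\eta^{-1}-1=1$. Hence $j=3x$ is an integer.

With $s=t^{1/3}$ and an independent variable $\mu$, the eigenvalues in $B$ and $C$ are now
\[
(\mu,\;s^{-1}\mu^{-1},\;s^j,\;s^{1-j}),\qquad(s,\;s,\;s^{-2}).
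\]
Apply $D=s\partial_s-j\mu\partial_\mu$ and evaluate at $s=\omega=e^{2\pi i/3}$, $\mu=\omega^j$. At this point the eigenvalues in $C$ coincide and their logarithmic derivatives sum to zero, so $DC=D\bar C=0$.

The logarithmic derivatives in $B$ are $(-j,\,j-1,\,j,\,1-j)$. The first and third eigenvalues coincide, so their contributions cancel in any symmetric function. By the Leibniz rule, $D$ maps all of $\mathcal S$ into $(j-1)\mathbb Z[\omega]$. But
\[
D\psi=j\omega^j+(1-j)\omega^{1-j}-\omega\equiv\omega^j-\omega\pmod{j-1},
\]
so (\ref{psi}) implies that $j-1$ divides $3(\omega^j-\omega)$.

If $j\not\equiv1$ mod 3, then $|\omega^j-\omega|^2=3$. So $j-1$ divides 9 and is prime to 3, which gives $j\in\{0,2\}$. By the symmetry $j\to1-j$, if $j\not\equiv0$ mod 3 then $j\in\{1,-1\}$. Only $j=0$ and $j=1$ satisfy both statements. This completes the proof of Result 5.

\section{Discussion}

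The classification also fixes the monopole charges. Take $G$ simply connected and all electric charges rational, so that color and electromagnetism generate a closed subgroup $H$. Since $\pi_2(G/H)=\pi_1(H)$, a magnetic charge of $\ell$ Dirac units is allowed precisely when $\exp(2\pi i\ell Q)$ lies in $SU(3)_C$ \cite{CO}. For minimal color, this holds if and only if $\ell Q$ is an integer on every color singlet in $A$, $B$ and $C$. The determinant condition then forces the phase on the triplet to be a cube root of unity.

In the models (\ref{coprime}), $B$ always contains $W$, whose charges are $\pm\frac12$. All other color singlets outside $S$ have charge 0 or $\pm\frac12$. The minimal magnetic charge is therefore
\begin{equation}
\ell=\mathrm{lcm}\,(2,\ \text{denominators of the electric charges in }S).
\end{equation}
It equals 2 for $a=4$ and 5. For every allowed $a\geq7$ it can be any even number, as $S=t^{1/\ell}+t^{-1/\ell}+(a-6)$ shows. The term $aBC$ in (\ref{spectrum}) always contains $(1,2)_0$. So with minimal color and $\gcd(a,b,c)=1$, leptons of charge $\frac12$ and monopoles of even charge follow from the requirement of three families and no chiral exotics.

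For the completions in Table II the same rule gives $\ell=2$ at $q=0$, $\ell=3$ at $q=\pm\frac16$, and $\ell=1$ at $q=\pm\frac12$. The TR points of classes (ii) and (iii) have $\ell=3$. Electric charges in units of $\frac1{12}$, noted as a possible signature in \cite{KLeS}, belong to model III and cannot occur there without chiral exotics.

These results concern representations and topology, and a completion need not be a realistic model. For example, in class (i) the couplings at a common breaking scale obey
\begin{equation}
\frac1{\alpha_Y}=\frac{24(q+\frac16)^2}{\alpha_3}+\frac{12q^2}{\alpha_2}+\frac{12q^2+1}{\alpha_R}.
\end{equation}
With the weak scale values $(\alpha_Y^{-1},\alpha_2^{-1},\alpha_3^{-1})\simeq(98,30,8.5)$, this gives a positive $\alpha_R$ for $q=0,\pm\frac16$ but not for $q=\pm\frac12$. Models II and IV would thus need substantially modified running. We have not constructed Higgs potentials or computed monopole masses. Nor have we listed all color embeddings of higher index outside the $a33$ series, and the bound in Result 4 lies far above the groups of practical interest.

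To summarize, bifundamental models with minimal color and no chiral exotics are given in closed form for every $SU(a)\times SU(b)\times SU(c)$. For coprime $a,b,c$, three families require $\gcd(b,c)=3$ and imply half-integer charges and monopoles of even charge. Without minimal color, large groups no longer single out any number of families. Among the six 334 assignments left open in \cite{KLS}, only II and IV give new embeddings that can be completed.

\end{document}
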